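\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\pc}{{\mathfrak p_{\rm c}}}
\newcommand{\Ext}{{\rm Ext}_p(\mM,\mN)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\title{A short solution of the extension problem\\ for Sobolev maps between manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mM$ and $\mN$ be compact manifolds, with $\mN$ simply connected, and let $1<p<\dim\mM$. A theorem of Bethuel says that all maps in $W^{1-1/p,p}(\partial\mM,\mN)$ extend to $W^{1,p}(\mM,\mN)$ exactly when $p<\pc+1$, where $\pi_\pc(\mN)$ is the first nontrivial homotopy group of $\mN$. We give a short proof, in which the obstruction is built without estimating any fractional norm. The theorem tacitly requires $\pi_\pc(\mN)$ to be infinite, and we show that it is false for $SU(4)/SU(2)$. In order to leave no target out, we also give a short proof of Van Schaftingen's criterion, which is the correct statement in general. Its main step is to put a Whitney decomposition in general position by a single averaging.
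\end{abstract}

\section{Introduction}

\subsection{The extension problem}

Let $\mM$ be a compact Riemannian manifold of dimension $m$, with nonempty smooth boundary $\Gamma$. Let $\mN\subset\R^\nu$ be a compact connected submanifold of positive dimension, without boundary. Throughout, $1<p<m$. We write $W^{1,p}(\mM,\mN)$ and $W^{1-1/p,p}(\Gamma,\mN)$ for the sets of $\R^\nu$-valued maps in the corresponding Sobolev spaces whose values lie almost everywhere in $\mN$. The trace sends the first set into the second. The extension problem asks when the following property holds:
\[
\Ext:\qquad\text{every } u\in W^{1-1/p,p}(\Gamma,\mN)\text{ is the trace of some }U\in W^{1,p}(\mM,\mN).
\]

\subsection{Statement of the result for simply connected targets}

Let $\pc$ be the least $j\geq1$ with $\pi_j(\mN)\neq\{0\}$. Hardt and Lin \cite{HL} proved $\Ext$ for $p<\pc+1$. The main theorem of Bethuel \cite{Be} asserts that this condition is also necessary when $\mN$ is simply connected.

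\emph{As printed, that assertion is false.} Its proof uses that $\pi_\pc(\mN)$ is infinite. Mironescu and Van Schaftingen \cite{MV} pointed out that this does not follow from the hypotheses, and the later work \cite{VS} shows that the conclusion itself can fail. Part i) below is Bethuel's theorem with the missing hypothesis restored. Parts ii) and iii) describe what happens without it, and Theorem \ref{general} will decide every remaining case.

\begin{theorem}\label{main}
Let $\mN$ be simply connected and let $1<p<m$.

\noindent{\rm i)} If $\pi_\pc(\mN)$ is infinite, then $\Ext$ holds if and only if $p<\pc+1$.

\noindent{\rm ii)} Whatever the group $\pi_\pc(\mN)$, property $\Ext$ holds for all $\mM$ of dimension $m$ if and only if $p<\pc+1$.

\noindent{\rm iii)} Let $\mN=SU(4)/\{\diag(A,A):A\in SU(2)\}$. Then $\pc=3$, but ${\rm Ext}_p(\Ball^m,\mN)$ holds for $5\leq p<6\leq m$.
\end{theorem}

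The necessity in i), which is the contribution of \cite{Be}, is the case $\ell=\pc$ of the next result. It appears in this generality in \cite{MV}.

\begin{proposition}\label{obstruction}
If $\pi_\ell(\mN)$ is infinite for some $\ell\geq1$ with $\ell+1\leq p<m$, then $\Ext$ fails.
\end{proposition}

\subsection{The case of a general target}

We now drop simple connectedness and set $k=\lfloor p\rfloor$, so that $1\leq k\leq m-1$. Fix a triangulation of $\mM$, by which we mean a bi-Lipschitz identification with a finite simplicial complex. The $d$-skeleton of a complex $X$ is denoted by $X^d$. Consider the condition
\begin{equation}\tag{T}\label{T}
\text{every continuous map }\Gamma^{k-1}\to\mN\text{ has a continuous extension }\mM^k\to\mN.
\end{equation}
It implies $\pi_{k-1}(\mN)=\{0\}$. For $k=1$ this just means that $\mN$ is connected. For $k\geq2$, apply \eqref{T} to a map which represents a given class on one facet of a $k$-simplex of $\Gamma$ and is constant elsewhere.

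\begin{theorem}[Van Schaftingen \cite{VS}]\label{general}
Let $1<p<m$. Then $\Ext$ holds if and only if $\pi_1(\mN),\dots,\pi_{k-1}(\mN)$ are finite and \eqref{T} holds.
\end{theorem}

This is the conjunction of Proposition \ref{obstruction} and the two following statements.

\begin{proposition}\label{extension}
If $\pi_1(\mN),\dots,\pi_{k-1}(\mN)$ are finite and \eqref{T} holds, then $\Ext$ holds.
\end{proposition}

\begin{proposition}\label{topological}
If $\Ext$ holds, then so does \eqref{T}.
\end{proposition}

Proposition \ref{topological} goes back to \cite{HL,BeD,Is}. It is not needed for Theorem \ref{main}, and we include the standard argument for completeness. The paper \cite{VS} also gives energy estimates for the extension, which we do not discuss.

\subsection{On the proofs of Propositions \ref{obstruction} and \ref{extension}}

\subsubsection{The obstruction}

From \cite{Be} we keep the geometry: a homotopy class is carried across a family of hemispheres, dimensions are added by a rotation, and shrinking copies are glued together. From \cite{MV} we take the use of almost minimizers in homotopy classes, which replaces degree estimates by compactness.

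The simplification is that we glue \emph{unconstrained extensions} instead of boundary maps. Each extension is given by a linear cut-off, and their energies add because their supports are disjoint. The trace of the sum then lies in $W^{1-1/p,p}$ automatically. This removes the fractional interpolation inequality used in both papers, the nonlocal interaction estimates of \cite{Be}, and any appeal to a uniform boundedness principle. The endpoint $p=\ell+1$ needs no separate construction.

\subsubsection{The extension}

The outer scheme is that of \cite{VS}. One projects a linear extension $V$ onto $\mN$ on the good cells of a Whitney decomposition. On the bad cells one builds a map on the $k$-skeleton, with Lipschitz bounds coming from the finiteness of the homotopy groups, and extends it radially.

The difficulty is that the projection of $V$ may wind around the set $Z$ where $V$ is far from $\mN$. It therefore cannot be kept on all the cells which miss $Z$. In \cite{VS} the family of bad cubes is enlarged by a construction running through the successive scales. Here we use one explicit rule: a cell is also bad when the vertical \emph{shadow} of its $(k-2)$-skeleton meets $Z$. One averaging, of the kind used in \cite{FF,Wh,HaL}, shows that there are few such cells. On the others, sliding down the shadow is the homotopy which removes the difficulty. The argument works directly on $\mM$, treats integer and noninteger $p$ alike, and uses no approximation or lifting theorem for $\mN$-valued Sobolev maps.

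\subsection{Outline of the paper}

Section \ref{tools} contains three elementary lemmas. Propositions \ref{obstruction}, \ref{extension} and \ref{topological} are proved, independently of each other, in Sections \ref{sec:obs}, \ref{sec:ext} and \ref{sec:top}. The theorems are deduced in Section \ref{sec:thm}. Bethuel's obstruction requires only Lemma \ref{null} and Section \ref{sec:obs}.

\section{Topology and energy on a single cell}\label{tools}

\subsection{Notation and classical facts}

We write $E_p(U,A)=\int_A|\nabla U|^p$, with the tangential gradient and the surface measure when $A$ has lower dimension, and we omit $A$ when it is the whole domain. Fix $\delta>0$ such that the nearest point projection $\Pi$ onto $\mN$ is smooth near $\{\dist(\cdot,\mN)\leq\delta\}$. Two continuous $\mN$-valued maps with $|f-g|\leq\delta$ are homotopic through $\Pi((1-\lambda)f+\lambda g)$, relative to the set where they agree.

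Using a collar, we write $\mM=(\Gamma\times[0,1])\cup\mM_1$. Here $\Gamma=\Gamma\times\{0\}$, and $\mM_1$ is a copy of $\mM$, with its triangulation, attached along $\Gamma\times\{1\}$. The collar coordinate $t$ is extended by $1$ on $\mM_1$. We use two facts from the linear theory.
\begin{itemize}
\item \emph{Gagliardo's theorem} \cite{Ga}. The trace maps $W^{1,p}(\mM,\R^\nu)$ onto $W^{1-1/p,p}(\Gamma,\R^\nu)$. For bounded data, the usual extension $V$, obtained by mollifying at scale $t$ in boundary charts, is bounded, smooth in the interior, and satisfies $|\nabla V|\leq C/t$.
\item \emph{Hardy's inequality and its converse.} A function $w\in W^{1,p}(\mM)$ has zero trace if and only if $w/t\in L^p(\mM)$.
\end{itemize}
We also use freely that Sobolev maps with matching traces can be glued, and that CW pairs have the homotopy extension property.

\subsection{Three ways of filling a cell}

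The first lemma is due to Schoen and Uhlenbeck \cite{SU}.

\begin{lemma}\label{null}
Let $P$ be a compact convex set of dimension $d$, with $2\leq d\leq p$. If $U\in W^{1,p}(P,\mN)$ has trace $g\in W^{1,p}(\partial P,\mN)$, then $g$ extends to a continuous map $P\to\mN$.
\end{lemma}

\begin{proof}
The map $g$ is continuous since $p>d-1$. After a bi-Lipschitz change of variables, $P=\Ball^d$. Set $U(x)=g(x/|x|)$ for $|x|>1$, and let $U_\varepsilon(x)$ be the mean of $U$ over $B(x,\varepsilon)$. By Poincar\'e's inequality,
\[
\dist(U_\varepsilon(x),\mN)^p\leq C\varepsilon^{p-d}E_p(U,B(x,\varepsilon))\longrightarrow0\quad\text{as }\varepsilon\to0,
\]
uniformly for $|x|\leq2$. For small $\varepsilon$, the map $\Pi\circ U_\varepsilon$ is thus continuous on $\{|x|\leq2\}$, and it is $\delta$-close to $g(x/2)$ on $\{|x|=2\}$. Hence $g$ is null-homotopic.
\end{proof}

\begin{lemma}\label{radial}
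Let $P$ be a convex polytope of dimension $d>q\geq1$, and let $g\in W^{1,q}(\partial P,\mN)$. The extension $U$ of $g$ which is constant on the rays from the barycentre lies in $W^{1,q}(P,\mN)$, and $E_q(U,P)\leq C\diam(P)\,E_q(g,\partial P)$. The constant depends only on $q$ and on the shape of $P$.
\end{lemma}

\begin{proof}
Use polar coordinates and $\int_0^1r^{d-1-q}\,dr<\infty$.
\end{proof}

The third lemma is a compactness argument familiar in Lipschitz homotopy theory; compare \cite[\S2]{Dr} and \cite{FW}.

\begin{lemma}\label{fill}
Let $P$ be a convex polytope of dimension $d\geq1$ and let $\Lambda>0$. There is $\Lambda'$ with the following property. If $F:P\to\mN$ is continuous, and $\Lambda$-Lipschitz on $\partial P$, then some $\Lambda'$-Lipschitz map $G:P\to\mN$ agrees with $F$ on $\partial P$. If $\pi_d(\mN)$ is finite, $G$ can be taken homotopic to $F$ relative to $\partial P$.
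\end{lemma}

\begin{proof}
We may replace $P$ by $\Ball^d$. By the Arzel\`a--Ascoli theorem, the set of $\Lambda$-Lipschitz maps $\Sph^{d-1}\to\mN$ which extend continuously to $\Ball^d$ has a finite $\delta$-net $g_1,\dots,g_r$. For each $g_i$ fix a Lipschitz extension. If $\pi_d(\mN)$ is finite, the extensions of $g_i$ fall into finitely many homotopy classes relative to the boundary, and we fix a Lipschitz one in each class. This gives a finite list of maps.

Given $F$, choose $g_i$ within $\delta$ of $g=F|_{\Sph^{d-1}}$. The homotopy $H=\Pi((1-\lambda)g_i+\lambda g)$ is $C(\Lambda+1)$-Lipschitz. Define $G$ by placing a listed extension of $g_i$ on $\{|x|\leq1/2\}$ and $H$ on the remaining annulus. Its Lipschitz constant is bounded independently of $F$. Attaching $H$ is a bijection from the relative classes of extensions of $g_i$ to those of $g$, the inverse being to attach $H$ reversed. So if $\pi_d(\mN)$ is finite, one of the choices gives the class of $F$.
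\end{proof}

\section{Proof of Proposition \ref{obstruction}}\label{sec:obs}

\subsection{The cost of extending one homotopy class}

Fix $b\in\mN$. Let $\mathcal F$ be the set of maps $f\in W^{1,p}_{\rm loc}(\R^\ell,\mN)$ equal to $b$ outside $\Ball^\ell$. Since $p>\ell$, such a map is continuous and has a class $[f]\in\pi_\ell(\mN,b)$. Set
\[
\mu(\alpha)=\inf\{E_p(f):f\in\mathcal F,\ [f]=\alpha\}<\infty .
\]
By Morrey's embedding, a subset of $\mathcal F$ with bounded energy is precompact for uniform convergence, so it meets only finitely many classes. As $\pi_\ell(\mN)$ is infinite, \emph{$\mu$ is unbounded}.

Write $x=(x',x'')\in\R^{m-\ell}\times\R^{\ell-1}=\R^{m-1}$, and for $f\in\mathcal F$ set
\[
u_f(x)=f(|x'|-3,x'').
\]
Then $u_f=b$ for $|x|\geq4$, and $E_p(u_f)\leq CE_p(f)$. Let $D=\{(x,t):t>0,\ |(x,t)|<5\}$. In this section, constants do not depend on $f$.

\begin{lemma}\label{lower}
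There is $c>0$ such that $E_p(U,D)\geq c\,\mu([f])$ whenever $U\in W^{1,p}(D,\mN)$ has trace $u_f$ on $\{t=0\}$.
\end{lemma}

\begin{proof}
For $\theta\in\Sph^{m-\ell-1}$, define on the upper half-ball of radius $2$ in $\R^{\ell+1}$
\[
U_\theta(y,t)=U\big((3+y_1)\theta,y_2,\dots,y_\ell,t\big).
\]
For almost every $\theta$, this is a $W^{1,p}$ map with trace $f$ on $\{t=0\}$. Extended by $b$ for $t<0$, it is $W^{1,p}$ in the shell $\{1<|(y,t)|<2\}$, and hence on almost every sphere of that shell centred at $0$. So for almost every $\rho\in(1,2)$, Lemma \ref{null} applies to the half-ball of radius $\rho$, whose dimension is $\ell+1\leq p$. It shows that the restriction of $U_\theta$ to the hemisphere $S_\rho^+$, identified with $\Ball^\ell$ by stereographic projection and scaling, represents $[f]$. Therefore $E_p(U_\theta,S^+_\rho)\geq c\,\mu([f])$. Integrate in $\rho$ and $\theta$, noting that the Jacobian $(3+y_1)^{m-\ell-1}$ is at least $1$.
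\end{proof}

\subsection{Proof of Proposition \ref{obstruction} completed}

We work in a compact part of a boundary chart, where the Riemannian and Euclidean energies are comparable. Fix there disjoint half-balls $D_j$, $j\geq1$, centred at boundary points $a_j$. Since $\mu$ is unbounded and $p<m$, we can choose $f_j\in\mathcal F$ such that $A_j=E_p(f_j)\leq2\mu([f_j])$, with $A_j$ so large that
\[
A_j\geq2^{jp}\qquad\text{and}\qquad a_j+r_jD\subset D_j,\quad\text{where } r_j^{m-p}A_j=1 .
\]
The $\R^\nu$-valued map
\[
V_j(x,t)=(1-2^jt)_+\,\big(u_{f_j}(x)-b\big)
\]
vanishes for $|(x,t)|\geq5$ and satisfies $E_p(V_j)\leq C(2^{-j}A_j+2^{j(p-1)})\leq C2^{-j}A_j$. Set
\[
V(z)=b+\sum_{j\geq1}V_j\Big(\frac{z-a_j}{r_j}\Big),
\]
and $V=b$ outside the chart. The terms are uniformly bounded, have disjoint supports, and have energies $r_j^{m-p}E_p(V_j)\leq C2^{-j}$. The series therefore converges in $W^{1,p}(\mM,\R^\nu)$. The trace $u$ of $V$ is a rescaled copy of $u_{f_j}$ on the flat face of $a_j+r_jD$, and equals $b$ elsewhere. Hence $u\in W^{1-1/p,p}(\Gamma,\mN)$.

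If $U\in W^{1,p}(\mM,\mN)$ had trace $u$, then Lemma \ref{lower} and scaling would give
\[
E_p(U,D_j)\geq c\,r_j^{m-p}\mu([f_j])\geq c/2\qquad\text{for every }j .
\]
This is impossible, because the $D_j$ are disjoint. \qed

\section{Proof of Proposition \ref{extension}}\label{sec:ext}

Let $u\in W^{1-1/p,p}(\Gamma,\mN)$ and put $n=m-1$. Constants may now depend on $u$, but never on the cell or the scale under consideration.

\subsection{A Whitney decomposition}

For $j\geq0$, cut each simplex of $\Gamma$ along the hyperplanes on which a barycentric coordinate is a multiple of $2^{-j}$. This gives nested cell decompositions $\mathcal G_j$ of $\Gamma$, the first being the triangulation. Dilated by $2^j$, a cell of $\mathcal G_j$ is the section of a face of a unit cube by a hyperplane on which the coordinates have a fixed integer sum. Thus only finitely many shapes occur.

Let $W$ be the locally finite cell decomposition of $\mM\setminus\Gamma$ formed by the simplices of $\mM_1$, to which we give \emph{size} $1$, and the cells
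\[
\sigma\times\{2^{-j}\}\quad\text{and}\quad\sigma\times[2^{-j-1},2^{-j}],\qquad\sigma\in\mathcal G_j,\ j\geq0 .
\]
These two cells have \emph{size} $2^{-j}$ and \emph{shadow} $\sigma\times(0,2^{-j}]$. Cells are closed, and $s(e)$ denotes the size of $e$. Rescaled to size $1$, each cell is one of finitely many convex polytopes. Its boundary is a union of cells of lower dimension, it meets a bounded number of cells, all of comparable size, and $s(e)/2\leq t\leq s(e)$ on $e$.

Let $V$ be Gagliardo's extension of $u$, and consider the relatively closed set
\[
Z=\{z\in\mM\setminus\Gamma:\dist(V(z),\mN)\geq\delta\}.
\]
If an $m$-cell $e$ meets $Z$, the bound $|\nabla V|\leq C/t$ gives $\dist(V,\mN)\geq\delta/2$ on a fixed fraction of $e$. Since $\dist(V,\mN)$ has zero trace, Hardy's inequality yields
\begin{equation}\label{count}
\sum_{\dim e=m,\ e\cap Z\neq\emptyset}s(e)^{m-p}\leq C\int_{\mM}\frac{\dist(V,\mN)^p}{t^p}<\infty .
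\end{equation}

\subsection{Putting the shadows in general position}

Composing $u$ and $V$ with a diffeomorphism of $\mM$ which preserves $t$ does not affect the extendability of $u$. It also preserves the stated properties of $V$, and hence \eqref{count}.

\begin{lemma}\label{shadow}
After such a composition, the following hold.

\noindent{\rm a)} The sum of $s(e)^{m-p}$, over the cells $e$ of dimension at most $k-2$ whose shadow meets $Z$, is finite.

\noindent{\rm b)} For each cell $e$ of dimension at most $k-1$ in the collar, there is $\tau_e>0$ such that the shadow of $e$ misses $Z\cap\{t\leq\tau_e\}$.
\end{lemma}

\begin{proof}
Embed $\Gamma$ in a Euclidean space, with tubular retraction $R$. For $h$ in a small ball $H$ centred at $0$, the maps $\varphi_h(x)=R(x+h)$ are uniformly Lipschitz diffeomorphisms of $\Gamma$. They are isotopic to the identity, so $(x,t)\mapsto(\varphi_h(x),t)$ extends from the collar to a diffeomorphism $\Phi_h$ of $\mM$. For $x\in\Gamma$ and measurable $A\subset\Gamma$ we have
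\begin{equation}\label{density}
|\{h\in H:\varphi_h(x)\in A\}|\leq|R^{-1}(A)|\leq C\operatorname{vol}(A).
\end{equation}

Let $Q_i=\sigma_i\times[s_i/2,s_i]$ be the $m$-cells of the collar which meet $Z$, and pick $x_i\in\sigma_i$. Let $N^d_{ij}(h)$ be the number of cells of size $2^{-j}$ and dimension at most $d$ whose shadow meets $\Phi_h(Q_i)$. This number is zero unless $2^js_i\leq2$, and in that case it is bounded by a constant. It is also zero unless $\varphi_h(x_i)$ lies within distance $Cs_i$ of the $d$-skeleton of $\mathcal G_j$. That neighbourhood has volume at most $C2^{jn}\,2^{-jd}s_i^{n-d}$, since $\mathcal G_j$ has at most $C2^{jn}$ cells. By \eqref{density},
\[
\int_HN^d_{ij}\,dh\leq C(2^js_i)^{n-d}.
\]
We take $d=k-2$, then $d=k-1$, and use \eqref{count} together with $k\leq p$:
\begin{align*}
\int_H\sum_{i,j}2^{-j(m-p)}N^{k-2}_{ij}\,dh&\leq C\sum_is_i^{m-p}\sum_{j:\,2^js_i\leq2}(2^js_i)^{p+1-k}<\infty,\\
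\int_H\sum_iN^{k-1}_{ij}\,dh&\leq C\,2^{j(m-k)}\sum_is_i^{m-k}<\infty\qquad\text{for each }j .
\end{align*}
Choose $h$ at which these countably many integrands are all finite, and compose with $\Phi_h^{-1}$. In the collar, the new set $Z$ is covered by the sets $\Phi_h(Q_i)$. The first sum gives a). The second shows that each shadow in b) meets only finitely many $\Phi_h(Q_i)$, which gives b).
\end{proof}

Call an $m$-cell \emph{bad} if it meets $Z\cup\mM_1$, or if it contains a cell of dimension at most $k-2$ whose shadow meets $Z$. By \eqref{count} and Lemma \ref{shadow} a),
\begin{equation}\label{bad}
\sum_{e\text{ bad}}s(e)^{m-p}<\infty .
\end{equation}
Let $L$ be the union of the other $m$-cells. It is a subcomplex of $W$, disjoint from $\mM_1$, and $\Pi\circ V$ is $C/s(e)$-Lipschitz on each cell $e$ of $L$.

\subsection{A continuous map on the $k$-skeleton}

\begin{lemma}\label{continuous}
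There is a continuous map $F:W^k\cup L\to\mN$ equal to $\Pi\circ V$ on $L$.
\end{lemma}

\begin{proof}
Let $X=W^{k-1}\cap(\Gamma\times(0,1])$. By local finiteness, there is a continuous function $\tau$ on $X$ with $0<\tau\leq\min(t,\tau_e)$ on each cell $e$. By Lemma \ref{shadow} b),
\[
F_0(x,t)=\Pi\big(V(x,\tau(x,t))\big)
\]
is a well-defined continuous map $X\to\mN$. The shadows of the cells of $L^{k-2}$ miss $Z$. Therefore
\[
\Pi\big(V(x,(1-\lambda)\tau(x,t)+\lambda t)\big),\qquad0\leq\lambda\leq1,
\]
is a homotopy on $L^{k-2}$ from $F_0$ to $\Pi\circ V$. Extending this homotopy to $X$, we obtain a continuous map $F:X\to\mN$ equal to $\Pi\circ V$ on $L^{k-2}$.

Now reset $F=\Pi\circ V$ on all of $L$. Within $X$ this changes $F$ only in the interior of cells of top dimension $k-1$, so $F$ is continuous on $X\cup L$. Extend it from $\Gamma^{k-1}\times\{1\}$ to $\mM_1^k$ by \eqref{T}, and to the remaining $k$-cells by $\pi_{k-1}(\mN)=\{0\}$.
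\end{proof}

\subsection{Proof of Proposition \ref{extension} completed}

We first make $F$ Lipschitz with constant $C_d/s(e)$ on each $d$-cell $e$, successively for $d=1,\dots,k$, without changing it on $L$. Let $e\not\subset L$ be a $d$-cell. Then $F$ is $C/s(e)$-Lipschitz on $\partial e$, by the previous step if $d\geq2$ and because $\mN$ is bounded if $d=1$. Rescale $e$ to size $1$ and replace $F|_e$ by the map given by Lemma \ref{fill}. The constants are uniform, because there are finitely many shapes. For $d<k$ the group $\pi_d(\mN)$ is finite, so these replacements can be made by a homotopy on $W^d\cup L$ which is stationary on $W^{d-1}\cup L$. We extend this homotopy to $W^k\cup L$ and continue. For $d=k$ no homotopy is needed.

Next, for $d=k+1,\dots,m$ in turn, we extend the map radially to the $d$-cells not contained in $L$. Lemma \ref{radial} applies since $d>p$. We obtain $U\in W^{1,p}_{\rm loc}(\mM\setminus\Gamma,\mN)$, equal to $\Pi\circ V$ on $L$. By induction on the dimension, $E_p(U,e)\leq Cs(e)^{\dim e-p}$ for every cell $e$. Since $U$ and $V$ are bounded, \eqref{count} and \eqref{bad} give
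\[
\int_{\mM}\Big(|\nabla U|^p+\frac{|U-V|^p}{t^p}\Big)\leq C\int_L\Big(|\nabla V|^p+\frac{\dist(V,\mN)^p}{t^p}\Big)+C\sum_{e\text{ bad}}s(e)^{m-p}<\infty .
\]
Thus $U\in W^{1,p}(\mM,\mN)$ and $U-V$ has zero trace, that is, $U$ has trace $u$. \qed

\begin{remark}
Parts i) and ii) of Theorem \ref{main} use only the case of Hardt and Lin, where $\pi_1(\mN),\dots,\pi_{k-1}(\mN)$ are trivial. Shadows are then unnecessary: take for $L$ the union of the $m$-cells missing $Z$, and obtain $F$ by extending cell by cell.
\end{remark}

\section{Proof of Proposition \ref{topological}}\label{sec:top}

For $k=1$, condition \eqref{T} holds because $\mN$ is connected. Let $k\geq2$ and let $f:\Gamma^{k-1}\to\mN$ be continuous. Its extendability depends only on its homotopy class, so we may take $f$ Lipschitz. Extend $f$ radially through the simplices of $\Gamma$ of dimensions $k,\dots,m-1$. The resulting map $u$ is Lipschitz in an open neighbourhood $\omega$ of $\Gamma^{k-1}$ in $\Gamma$. Fix $q$ with $p-1<q<k$. By Lemma \ref{radial}, $u\in W^{1,q}(\Gamma,\mN)$. Since $u$ is bounded and $q<p$, we have in charts
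\[
\int_{|h|<1}\int\frac{|u(x+h)-u(x)|^p}{|h|^{m+p-2}}\,dx\,dh\leq C\int_{|h|<1}\frac{dh}{|h|^{m+p-2-q}}<\infty .
\]
So $u\in W^{1-1/p,p}(\Gamma,\mN)$, and by assumption it has an extension $U\in W^{1,p}(\mM,\mN)$.

Attach an outer collar $\Gamma\times(-2,0]$ to $\mM$ and set $U(x,t)=u(x)$ there. Then $U$ is $W^{1,p}$ on the open set $(\mM\setminus\Gamma)\cup(\omega\times(-2,0])$, which contains the finite $k$-dimensional complex
\[
K=\mM_1^k\cup\big(\Gamma^{k-1}\times[-1,1]\big).
\]
Embed the enlarged manifold in a Euclidean space, and compose $U$ with a tubular retraction. This gives an $\mN$-valued map $\widetilde U$ which is $W^{1,p}$ near $K$ and continuous near $\Gamma^{k-1}\times\{-1\}$.

Take smooth $\R^\nu$-valued maps $U_i$ converging to $\widetilde U$ in $W^{1,p}$ near $K$, with summable errors. By Fubini's theorem, for almost every small $h$, the maps $U_i(\cdot+h)$ converge to $g=\widetilde U(\cdot+h)$ in $W^{1,p}$ on every cell of $K$. Hence $g$ defines a continuous map $K^{k-1}\to\mN$, and Lemma \ref{null} extends this map continuously over each $k$-cell of $K$. Its restrictions to $\Gamma^{k-1}\times\{-1\}$ and $\Gamma^{k-1}\times\{1\}$ are therefore homotopic. For small $h$ the first is $\delta$-close to $f$, while the second extends to $\mM_1^k$. So $f$ extends to $\mM^k$. \qed

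\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec:thm}

Theorem \ref{general} follows from Propositions \ref{obstruction}, \ref{extension} and \ref{topological}. We turn to Theorem \ref{main}.

\medskip
\noindent\emph{Parts} i) \emph{and} ii). If $p<\pc+1$, then $\pi_j(\mN)=\{0\}$ for $j\leq k-1$. Condition \eqref{T} follows by extending simplex by simplex, and Proposition \ref{extension} gives $\Ext$ for every $\mM$.

Now let $p\geq\pc+1$. If $\pi_\pc(\mN)$ is infinite, Proposition \ref{obstruction} shows that $\Ext$ fails for every $\mM$, which proves i). For ii), take $\mM=\Ball^{\pc+1}\times\Sph^{m-\pc-1}$ and $u(y,z)=g(y)$, where $g:\Sph^{\pc}\to\mN$ is smooth and not null-homotopic. An extension of $u$ would contradict Lemma \ref{null} on almost every slice $\Ball^{\pc+1}\times\{z\}$.

\medskip
\noindent\emph{Part} iii). Recall that $SU(2)$ and $SU(4)$ are $2$-connected, that $\pi_4(SU(4))=\{0\}$, and that $A\mapsto\diag(A,I)$ induces an isomorphism of their third homotopy groups, both equal to $\Z$ (see \cite{Bo}). The map $A\mapsto\diag(A,A)$ is the pointwise product of this inclusion and a conjugate of it, so it induces multiplication by $2$. The exact sequence of the fibration $SU(2)\to SU(4)\to\mN$ gives $\pi_1(\mN)=\pi_2(\mN)=\{0\}$ and
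\[
0\longrightarrow\pi_4(\mN)\longrightarrow\Z\overset{2}{\longrightarrow}\Z\longrightarrow\pi_3(\mN)\longrightarrow0 .
\]
Thus $\pc=3$, $\pi_3(\mN)=\Z/2\Z$ and $\pi_4(\mN)=\{0\}$.

For $5\leq p<6\leq m$ we have $k=5$. Triangulate $\mM=\Ball^m$ as a single simplex. Then $\mM^5$ is obtained from $\Gamma^4$ by attaching $5$-cells, so \eqref{T} follows from $\pi_4(\mN)=\{0\}$. Proposition \ref{extension} gives ${\rm Ext}_p(\Ball^m,\mN)$. \qed

\begin{thebibliography}{99}

\bibitem{Be} F. Bethuel, \emph{A new obstruction to the extension problem for Sobolev maps between manifolds}, J. Fixed Point Theory Appl. 15 (2014), 155--183; arXiv:1402.4614.

\bibitem{BeD} F. Bethuel and F. Demengel, \emph{Extensions for Sobolev mappings between manifolds}, Calc. Var. Partial Differential Equations 3 (1995), 475--491.

\bibitem{Bo} R. Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. 70 (1959), 313--337.

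\bibitem{Dr} A. Dranishnikov, \emph{HyperEuclidean manifolds and the Novikov conjecture}, arXiv:math/0102153.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem{FW} S. Ferry and S. Weinberger, \emph{Quantitative algebraic topology and Lipschitz homotopy}, Proc. Natl. Acad. Sci. USA 110 (2013), 19246--19250.

\bibitem{Ga} E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova 27 (1957), 284--305.

\bibitem{HaL} F. Hang and F.-H. Lin, \emph{Topology of Sobolev mappings II}, Acta Math. 191 (2003), 55--107.

\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. 40 (1987), 555--588.

\bibitem{Is} T. Isobe, \emph{Obstructions to the extension problem of Sobolev mappings}, Topol. Methods Nonlinear Anal. 21 (2003), 345--368.

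\bibitem{MV} P. Mironescu and J. Van Schaftingen, \emph{Trace theory for Sobolev mappings into a manifold}, Ann. Fac. Sci. Toulouse Math. (6) 30 (2021), 281--299.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{VS} J. Van Schaftingen, \emph{The extension of traces for Sobolev mappings between manifolds}, arXiv:2403.18738.

\bibitem{Wh} B. White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}, Acta Math. 160 (1988), 1--17.

\end{thebibliography}

\end{document}
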